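# A short proof of Möbius disjointness for skew products with an invariant section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Wang proved that a $C^\tau$ skew product on $\mathbb T^2$, $\tau>2$, which preserves a measurable section is disjoint from the Möbius function. We give a half-page proof from the short-interval estimate that he quotes. It works for every continuous cocycle and uses only Fejér means and Weyl's equidistribution theorem. We then remove the quoted estimate, by proving the arithmetic lemma we need from classical results.

## 1. Introduction

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$, and let $\mu$ be the Möbius function.

**Theorem 1.** *Let $\alpha\in\mathbb R$, let $h:\mathbb T\to\mathbb T$ be continuous, and let $T(x,y)=(x+\alpha,\,y+h(x))$. Suppose that $T$ preserves a measurable section, that is, some measurable $g:\mathbb T\to\mathbb T$ satisfies*
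$$g(x+\alpha)=g(x)+h(x)\quad\text{for almost every }x.$$
*Then for every $f\in C(\mathbb T^2)$,*
$$\frac1N\sum_{n\le N}\mu(n)f(T^nz)\longrightarrow0\qquad\text{uniformly in }z\in\mathbb T^2 .$$

This contains the main theorem of [W], which assumes $h\in C^\tau$ with $\tau>2$ and gives convergence at every point.

### Previous proofs

- Wang [W] uses continued fractions, Ostrowski expansions and a variance estimate for almost independent digits. He finishes with a short-interval estimate of Matomäki, Radziwiłł and Tao [MRT], which rests on [MR].
- Huang, Wang and Ye [HWY] proved disjointness for continuous $h$ with an invariant section, over any minimal rotation of a compact metrizable abelian group. They deduce it from their theory of measure complexity, which covers all systems whose invariant measures have discrete spectrum. Related arguments with Lusin's theorem and short orbit segments appear in [HWZ] and [EKLR]. The latter also treats coboundary extensions and uniform convergence.
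- The shortest route I know goes through the proof of the discrete spectrum theorem by Ferenczi, Kułaga-Przymus and Lemańczyk [FKL]. The averaged Chowla theorem of [MRT] shows that $\mu$ has continuous spectral measure in each of its Furstenberg systems. One checks that every $T$-invariant measure, ergodic or not, has discrete spectrum, and concludes by a joining argument.
- Without assuming a section, disjointness is known for $h\in C^{2+\varepsilon}$ by Kanigowski, Lemańczyk and Radziwiłł [KLR], and for $h\in C^{1+\varepsilon}$ by de Faveri [dF]. These proofs need quantitative rigidity and an extension of [MR] to arithmetic progressions.

### What is new

The contribution is the proof, which is simpler in two ways.

1. **The dynamics reduces to two identities**, (1) and (2) below. They come from approximating the section twice, once coarsely and once finely. There is no Diophantine analysis, no invariant measure on $\mathbb T^2$, no Lusin set, and no use of Furstenberg systems, joinings or spectral theory. With the estimate quoted in [W], the proof is complete at the end of Section 2.

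2. **No short-interval theorem has to be quoted.** The proofs above all take [MR], [MRT] or an extension of them as a black box. Section 3 proves what we need from classical estimates. Its methods are due to Daboussi and Kátai and to Matomäki and Radziwiłł. It is short because we need only a qualitative statement, at a fixed frequency that is zero or irrational, and one bilinear approximation to $\mu$ handles both cases. The circle method, sieve estimates and Halász's mean value theorem for multiplicative functions are not needed.

## 2. The proof

Call $b:\{1,\dots,N\}\to\mathbb C$ **$\delta$-slow** if
$$|b|\le1\qquad\text{and}\qquad\sum_{n<N}|b(n+1)-b(n)|\le\delta N .$$
Put
$$\Delta_\beta(\delta)=\limsup_{N\to\infty}\ \sup_{b\ \delta\text{-slow}}\ \Big|\frac1N\sum_{n\le N}\mu(n)e(n\beta)b(n)\Big| .$$

**Lemma 2.** *If $\beta$ is zero or irrational, then $\Delta_\beta(\delta)\to0$ as $\delta\to0$.*

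*First proof.* Set $b(n)=b(N)$ for $n>N$. For $1\le k\le H$ we have $\sum_{n\le N}|b(n+k)-b(n)|\le H\delta N$. Shift $n$ to $n+k$, replace $b(n+k)$ by $b(n)$, and average over $k$. This gives
$$\Delta_\beta(\delta)\le H\delta+\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Big|\frac1H\sum_{k=1}^H\mu(n+k)e(k\beta)\Big| .$$
By [MRT, Theorem 1.7] applied to $\mu$, the last term tends to $0$ as $H\to\infty$, for every real $\beta$. Let $\delta\to0$ and then $H\to\infty$. ∎

Section 3 gives a second proof, which quotes neither [MRT] nor [MR].

**Proof of Theorem 1.** If $\alpha=a/q$ is rational, then $\sum_{k=0}^{q-1}h(x+k\alpha)=g(x+q\alpha)-g(x)=0$ almost everywhere, and by continuity the sum vanishes everywhere. So $T^q$ is the identity, and the claim follows from the prime number theorem in arithmetic progressions.

Let $\alpha$ be irrational. By uniform approximation we may take $f(x,y)=e(rx+sy)$ with $r,s\in\mathbb Z$. Put $u(x)=e(r\alpha+sh(x))$ and $G(x)=f(x,g(x))$. Then $u$ is continuous, $|u|=|G|=1$, and
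$$f(T(x,y))=u(x)f(x,y)\ \text{ everywhere},\qquad G(x+\alpha)=u(x)G(x)\ \text{ a.e.}$$

The Fejér means of $G$ are trigonometric polynomials, bounded by $1$, which converge to $G$ in $L^1(\mathbb T)$. Given $\varepsilon>0$, choose one of them, $\Phi(x)=\sum_k\gamma_ke(kx)$, with $\|G-\Phi\|_1<\varepsilon$. Then, given $\delta>0$, choose another, $\Psi$, with $\|G-\Psi\|_1<\delta$.

For any $z=(x,y)$ put $x_n=x+n\alpha$ and
$$b(n)=f(T^nz)\,\overline{\Psi(x_n)} .$$
Since $|f|=|u|=1$,
$$|b(n+1)-b(n)|=|\Psi(x_n+\alpha)-u(x_n)\Psi(x_n)|,\tag{1}$$
$$|f(T^nz)-b(n)\Phi(x_n)|=|1-\overline{\Psi(x_n)}\Phi(x_n)|.\tag{2}$$

Each right-hand side is a fixed continuous function on $\mathbb T$, evaluated at $x_n$. The first function has integral less than $2\delta$, because it vanishes a.e. when $\Psi$ is replaced by $G$. The second has integral less than $\delta+\varepsilon$, because $1-\overline\Psi\Phi=(\overline G-\overline\Psi)G+\overline\Psi(G-\Phi)$.

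By Weyl's theorem, the averages of a continuous function along $x+n\alpha$ converge to its integral, uniformly in $x$. So for all large $N$ and all $z$, the sequence $b$ is $2\delta$-slow, and $f(T^nz)$ differs from
$$b(n)\Phi(x_n)=\sum_k\gamma_ke(kx)\,e(nk\alpha)\,b(n)$$
by at most $\varepsilon+\delta$ on average over $n\le N$. Hence
$$\limsup_{N\to\infty}\ \sup_z\Big|\frac1N\sum_{n\le N}\mu(n)f(T^nz)\Big|\le\varepsilon+\delta+\sum_k|\gamma_k|\,\Delta_{k\alpha}(2\delta).$$
The sum is finite, the $\gamma_k$ do not depend on $\delta$, and each $k\alpha$ is zero or irrational. Let $\delta\to0$, using Lemma 2, and then let $\varepsilon\to0$. ∎

## 3. Lemma 2 from classical estimates

A reader willing to quote [MRT], as [W] does, can skip this section.

Implied constants are absolute unless a subscript indicates otherwise. The letters $p,q$ denote primes. For a measurable set $E\subset\mathbb R$, write $|E|$ for its measure and $\|F\|_E=(\int_E|F(t)|^2dt)^{1/2}$. We use the following standard facts.

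**(A) Mertens and Turán–Kubilius** [Te, Chapters I.1 and III.3]. We have $\sum_{p\le x}1/p=\log\log x+O(1)$. Let $\mathcal P$ be a set of primes not exceeding $N$, let $L=\sum_{p\in\mathcal P}1/p$, and let $\omega(n)=\#\{p\in\mathcal P:p\mid n\}$. Then
$$\sum_{n\le N}(\omega(n)-L)^2\ll NL .$$

**(B) The mean value theorem** [IK, Theorem 9.1]. For $F(t)=\sum_{n\le Y}a_nn^{it}$,
$$\|F\|_{[-W,W]}^2\ll(W+Y)\sum|a_n|^2 .$$

**(C) The Halász–Montgomery inequality** [IK, Theorem 9.6]. For the same $F$, with $2\le Y\le N$ and $E\subset[-N,N]$,
$$\|F\|_E^2\ll\big(Y+|E|\sqrt N\big)(\log N)\sum|a_n|^2 .$$
This is usually stated for a sum over a $1$-separated set, with its cardinality in place of $|E|$. Apply that form to $E\cap(v+\mathbb Z)$ and integrate over $0\le v<1$.

**(D) The prime number theorem.** For $x\ge2$ we have $\sum_{n\le x}\mu(n)\ll x(\log x)^{-30}$.

**(E) The Vinogradov–Korobov bound.** If $\exp((\log N)^{3/4})\le x\le y\le N$ and $(\log N)^{10}\le|t|\le N$, then
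$$\sum_{x<p\le y}p^{it}\ll y(\log N)^{-9}.$$
This standard consequence of the zero-free region for $\zeta$ follows, for example, from [MR2, Lemma 2] by partial summation.

### 3.1. A bilinear approximation to $\mu$

We weight $\mu(n)$ by the number of prime factors of $n$ in a suitable range. This device underlies Kátai's argument [K]. It also appears in the expositions of [MR] by Soundararajan [S] and Tao [Ta].

From now on $j$ is an integer larger than a suitable absolute constant. Put
$$A_j=\exp\exp(j^3-j^2),\qquad B_j=\exp\exp(j^3),\qquad L_j=\sum_{A_j<p\le B_j}\frac1p=j^2+O(1).$$
Cut $(A_j,B_j]$ into blocks at the points $B_je^{-k/j^2}$, $k=1,2,\dots$. Let $\mathcal B_j$ be the set of right endpoints of the blocks. For $P\in\mathcal B_j$, let $I_P\subset(Pe^{-1/j^2},P]$ be the set of primes in the block ending at $P$. There are at most $j^2\log B_j$ blocks, so
$$\sum_{P\in\mathcal B_j}P^{-1/(2j^2)}\le j^2e^{j^3}A_j^{-1/(2j^2)}\le\frac1j.\tag{3}$$

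For $N\ge B_j$ define
$$\mu_j(n)=-\frac1{L_j}\sum_{P\in\mathcal B_j}\ \sum_{\substack{p\in I_P,\ m\le N/P\\ pm=n}}\mu(m).$$
This function is supported on $n\le N$.

**Lemma 3.** $\displaystyle\sum_{n\le N}|\mu(n)-\mu_j(n)|^2\ll N/j^2$.

*Proof.* Let $\omega(n)$ count the prime divisors of $n$ in $(A_j,B_j]$. Call $n\le N$ *exceptional* if $n>Ne^{-1/j^2}$, or if $p^2\mid n$ for some $p>A_j$. There are $O(N/j^2)$ exceptional $n$.

Suppose $n$ is not exceptional. If $p\in I_P$ divides $n$, then $n/p\le N/P$ and $-\mu(n/p)=\mu(n)$. Thus $\mu_j(n)=\mu(n)\omega(n)/L_j$. For every $n$ we have $|\mu_j(n)|\le\omega(n)/L_j$. Therefore
$$|\mu(n)-\mu_j(n)|\le|1-\omega(n)/L_j|+2\cdot\mathbf 1_{n\text{ exceptional}},$$
and (A) finishes the proof. ∎

### 3.2. Proof of Lemma 2 for irrational $\beta$

This is the Daboussi–Kátai argument [K]. See also [BSZ], and [ELR] for its use on short intervals.

Fix $j$. Let $N\ge\max(B_j,1/\delta)$, let $b$ be $\delta$-slow, and put $a(n)=e(n\beta)b(n)$. Take $P\in\mathcal B_j$ and distinct $p,q\in I_P$. The sequence $b(pm)\overline{b(qm)}$, $m\le N/P$, has total variation at most $2\delta N$, and $e((p-q)\beta m)$ has bounded partial sums. By partial summation,
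$$\sum_{m\le N/P}a(pm)\overline{a(qm)}=O_{j,\beta}(\delta N).$$
By Cauchy–Schwarz, since there are at most $P$ diagonal pairs $p=q$,
$$\Big|\sum_{m\le N/P}\mu(m)\sum_{p\in I_P}a(pm)\Big|^2\le\frac NP\sum_{p,q\in I_P}\ \sum_{m\le N/P}a(pm)\overline{a(qm)}\le\frac{N^2}P+O_{j,\beta}(\delta N^2).$$
Take square roots and sum over $P$, using (3). This gives
$$\Big|\sum_{n\le N}\mu_j(n)a(n)\Big|\le N/j+O_{j,\beta}(\sqrt\delta\,N).$$
By Lemma 3 and Cauchy–Schwarz, $\Delta_\beta(\delta)\le O(1/j)+O_{j,\beta}(\sqrt\delta)$. Let $\delta\to0$ and then $j\to\infty$. ∎

### 3.3. A mean square estimate

Here we follow the method of [MR]. We sort $t$ by the first level $j$ at which the prime sums are small, and use a large prime sum from the previous level as an amplifier. Put
$$M_Y(t)=\sum_{m\le Y}\mu(m)m^{it},\qquad S_P(t)=\sum_{p\in I_P}p^{it},\qquad\theta_j=\frac18-\frac1j .$$
Call $t$ **$j$-good** if $|S_P(t)|\le P^{1-\theta_j}$ for all $P\in\mathcal B_j$. Let $X_j$ be the set of $t\in[-N,N]$ that are not $j$-good.

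**Lemma 4.** *For every real $P$ with $A_j\le P\le\min(N,B_{j+2})$,*
$$\|M_{N/P}\|_{X_{j-1}}\ll\frac NP\,P^{\theta_j-1/(2j^2)} .$$

*Proof.* Fix $R\in\mathcal B_{j-1}$. Let $\ell=\lceil\log P/\log R\rceil$, so that $P\le R^\ell\le PR$, and put $Z=NR^\ell/P\ge N$. Then
$$S_R(t)^\ell M_{N/P}(t)=\sum_{n\le Z}a_nn^{it},\qquad|a_n|\le\ell!\,\#\{d\in\mathcal D:d\mid n\},$$
where $\mathcal D$ is the set of positive integers whose prime factors all lie in $I_R$. Since $I_R\subset(R/2,R]$,
$$\sum_{n\le Z}|a_n|^2\le\ell!^2\sum_{d,d'\in\mathcal D}\frac Z{\operatorname{lcm}(d,d')}=\ell!^2Z\prod_{p\in I_R}\sum_{k\ge0}\frac{2k+1}{p^k}\ll\ell!^2Z .$$
So (B) gives $\|S_R^\ell M_{N/P}\|_{[-N,N]}\ll\ell!\,Z$. Let $V_R$ be the subset of $[-N,N]$ on which $|S_R|>R^{1-\theta_{j-1}}$. Then
$$\|M_{N/P}\|_{V_R}\ll\ell!\,\frac NP\,R^{\ell\theta_{j-1}}\le\ell!\,R\,\frac NP\,P^{\theta_{j-1}} .$$

The set $X_{j-1}$ is the union of the sets $V_R$. There are at most $B_{j-1}$ of them, and each $R$ is at most $B_{j-1}$. Also $\theta_{j-1}\le\theta_j-1/j^2$. It therefore suffices to check that $B_{j-1}^2\,\ell!\le P^{1/(2j^2)}$.

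We have $\ell\le2\log P/\log A_{j-1}$ and $\log\ell\le\log\log P\le(j+2)^3$. Also $\log B_{j-1}\le e^{-j^2}\log A_j$. Hence, as $j$ is large,
$$\frac{\log(B_{j-1}^2\,\ell!)}{\log P}\le2e^{-j^2}+\frac{2(j+2)^3}{\log A_{j-1}}\le\frac1{2j^2}.\qquad∎$$

**Lemma 5.** $\displaystyle\lim_{\eta\to0}\ \limsup_{N\to\infty}\ \frac1N\|M_N\|_{[-\eta N,\eta N]}=0$.

*Proof.* By (D) and partial summation, $M_N(t)\ll(1+|t|)N(\log N)^{-30}$. So the range $|t|\le(\log N)^{10}$ contributes $o(N)$ to the norm. Fix a large $j_0$ and put
$$\Omega=\{t:(\log N)^{10}\le|t|\le N/B_{j_0}\}.$$
It suffices to show that $\|M_N\|_\Omega^2\ll N^2/j_0$ when $N$ is large in terms of $j_0$.

Let $J=\lfloor(\log\log N)^{1/3}\rfloor-1$. For large $N$ we have $J>j_0$ and
$$\exp((\log N)^{3/4})\le A_J,\qquad B_J\le N^{1/4},\qquad N\le B_{J+2}.\tag{4}$$
For $j_0\le j<J$, let $E_j$ be the set of $t\in\Omega$ for which $j$ is the least index $\ge j_0$ such that $t$ is $j$-good. Let $E_J$ be the rest of $\Omega$. These sets partition $\Omega$, and $E_j\subset X_{j-1}$ for $j_0<j\le J$.

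Since $\sum_n\mu_j(n)n^{it}=-L_j^{-1}\sum_{P\in\mathcal B_j}S_P(t)M_{N/P}(t)$, Lemma 3 and (B) give
$$\|M_N\|_{E_j}\ll\frac Nj+\Sigma_j,\qquad\text{where}\quad\Sigma_j=\sum_{P\in\mathcal B_j}\|S_PM_{N/P}\|_{E_j}.$$
We claim that $\Sigma_j\ll N/j$ for $j_0\le j\le J$.

*Case $j=j_0$.* On $\Omega$ we have $|t|\le N/P$ for each $P\in\mathcal B_j$, so (B) gives $\|M_{N/P}\|_{E_j}\ll N/P$. Every $t\in E_j$ is $j$-good. Hence $\Sigma_j\ll N\sum_PP^{-\theta_j}\le N/j$ by (3).

*Case $j_0<j<J$.* Every $t\in E_j$ is $j$-good and lies in $X_{j-1}$. Lemma 4 and (3) give $\Sigma_j\ll N\sum_PP^{-1/(2j^2)}\le N/j$.

*Case $j=J$.* By (4) we may apply Lemma 4 with $P=N$. Since $M_1=1$ and $\theta_J<1/8$, it gives $|E_J|\le|X_{J-1}|\ll N^{1/4}$.

Now let $P\in\mathcal B_J$. Then $N/P\ge N^{3/4}$, so (C) gives $\|M_{N/P}\|_{E_J}\ll(N/P)\sqrt{\log N}$. By (4) and (E), $|S_P|\ll P(\log N)^{-9}$ on $\Omega$. There are at most $J^2\log N$ blocks, so $\Sigma_J\ll NJ^2(\log N)^{-7}\ll N/J$.

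This proves the claim. Therefore
$$\|M_N\|_\Omega^2=\sum_{j=j_0}^J\|M_N\|_{E_j}^2\ll\sum_{j\ge j_0}\frac{N^2}{j^2}\ll\frac{N^2}{j_0}.\qquad∎$$

### 3.4. Proof of Lemma 2 for $\beta=0$

Write $\widehat K(t)=\int K(v)e^{-itv}dv$. Fix once and for all a Schwartz function $K$ with $\int K=1$ and with $\widehat K$ supported in $[-1,1]$.

Let $0<\varepsilon,\delta<1$ and $N\ge1/\delta$, and let $b$ be $\delta$-slow. Put $W=\sqrt\delta\,N$ and define
$$\varphi(w)=\begin{cases}b(\lceil e^w\rceil)&\text{if }\varepsilon N<e^w\le N,\\0&\text{otherwise,}\end{cases}\qquad\qquad\psi(w)=\int\varphi(w-v/W)K(v)\,dv .$$
Then $\|\varphi\|_{\mathbb R}^2\le\log(1/\varepsilon)$, and $\varphi$ is a step function whose jumps have total size at most $\delta N+2\le3\delta N$.

The points $\log n$, $n\le N$, are $1/N$-separated. So each jump affects at most $1+N|v|/W$ of the differences $\varphi(\log n)-\varphi(\log n-v/W)$. Hence
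$$\sum_{n\le N}|\varphi(\log n)-\psi(\log n)|\ll\delta N(1+N/W)\ll\sqrt\delta\,N .$$
By Fourier inversion, Cauchy–Schwarz and Plancherel's theorem,
$$\sum_{n\le N}\mu(n)\psi(\log n)=\frac1{2\pi}\int_{-W}^W\widehat\varphi(t)\widehat K(t/W)M_N(t)\,dt\ll\sqrt{\log(1/\varepsilon)}\ \|M_N\|_{[-W,W]} .$$
Since $b(n)=\varphi(\log n)$ for $\varepsilon N<n\le N$, we obtain
$$\Delta_0(\delta)\ll\varepsilon+\sqrt\delta+\sqrt{\log(1/\varepsilon)}\ \limsup_{N\to\infty}\frac1N\|M_N\|_{[-\sqrt\delta N,\sqrt\delta N]} .$$
Let $\delta\to0$, using Lemma 5, and then let $\varepsilon\to0$. This completes the second proof of Lemma 2. ∎

## References

[BSZ] J. Bourgain, P. Sarnak, T. Ziegler, *Disjointness of Moebius from horocycle flows*, Dev. Math. 28, Springer, 2013, 67–83.

[dF] A. de Faveri, *Möbius disjointness for $C^{1+\varepsilon}$ skew products*, Int. Math. Res. Not. (2022).

[EKLR] E. H. El Abdalaoui, J. Kułaga-Przymus, M. Lemańczyk, T. de la Rue, *Möbius disjointness for models of an ergodic system and beyond*, Israel J. Math. 228 (2018); arXiv:1704.03506.

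[ELR] E. H. El Abdalaoui, M. Lemańczyk, T. de la Rue, *Automorphisms with quasi-discrete spectrum, multiplicative functions and average orthogonality along short intervals*, Int. Math. Res. Not. (2017); arXiv:1507.04132.

[FKL] S. Ferenczi, J. Kułaga-Przymus, M. Lemańczyk, *Sarnak's conjecture: what's new*, Lecture Notes in Math. 2213, Springer, 2018; arXiv:1710.04039.

[HWY] W. Huang, Z. Wang, X. Ye, *Measure complexity and Möbius disjointness*, Adv. Math. 347 (2019); arXiv:1707.06345.

[HWZ] W. Huang, Z. Wang, G. Zhang, *Möbius disjointness for topological models of ergodic systems with discrete spectrum*, J. Mod. Dyn. 14 (2019); arXiv:1608.08289.

[IK] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, AMS Colloquium Publications 53, 2004.

[K] I. Kátai, *A remark on a theorem of H. Daboussi*, Acta Math. Hungar. 47 (1986), 223–225.

[KLR] A. Kanigowski, M. Lemańczyk, M. Radziwiłł, *Rigidity in dynamics and Möbius disjointness*, Fund. Math. 255 (2021), 309–336.

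[MR] K. Matomäki, M. Radziwiłł, *Multiplicative functions in short intervals*, Ann. of Math. 183 (2016), 1015–1056.

[MR2] K. Matomäki, M. Radziwiłł, *A note on the Liouville function in short intervals*, arXiv:1502.02374.

[MRT] K. Matomäki, M. Radziwiłł, T. Tao, *An averaged form of Chowla's conjecture*, Algebra Number Theory 9 (2015), 2167–2196.

[S] K. Soundararajan, *The Liouville function in short intervals [after Matomäki and Radziwiłł]*, Séminaire Bourbaki, no. 1119; arXiv:1606.08021.

[Ta] T. Tao, Math 254A lecture notes on analytic prime number theory, *What's new* (blog).

[Te] G. Tenenbaum, *Introduction to Analytic and Probabilistic Number Theory*, 3rd ed., AMS, 2015.

[W] Z. Wang, *Möbius disjointness for non-uniquely ergodic skew products*, arXiv preprint, August 2016.
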